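\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\per}{per}

\title{Chainmail links and the complexity of Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that computing the rank of the Heegaard Floer homology of a rational homology sphere is $\#\mathsf{P}$-hard, even for surgeries on chainmail links of trees. We also prove that computing the knot Floer homology of a knot in $S^3$ from a diagram is $\#\mathsf{P}$-hard, and that computing the correction terms of Seifert fibered spaces is $\mathsf{NP}$-hard.
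\end{abstract}

\section{Introduction}

\subsection{Background on computing Heegaard Floer homology}

Throughout, Floer homology has coefficients in $\mathbb{F}=\Z/2\Z$, and $h(Y)$ denotes the dimension of $\HF(Y)$. Every rational homology $3$-sphere $Y$ satisfies $h(Y)\ge |H_1(Y)|$, and $Y$ is called an L-space when equality holds. The right-hand side is a determinant and is easy to compute. Ozsv\'ath and Szab\'o \cite[Question 11]{OSdiagrams} asked for a topological description of the case of equality, and the L-space conjecture \cite{BGW} proposes one in terms of left orders on the fundamental group. One may hope for more, namely a usable description of $h(Y)$ itself.

Such a description is available for several families. First, a Heegaard diagram may have no room for differentials. The number of generators is the permanent of the matrix of geometric intersection numbers, while $|H_1(Y)|$ is the absolute value of the determinant of the matrix of algebraic ones. The strong diagrams of Levine and Lewallen \cite{LL} are those for which the two numbers agree, and Greene and Levine \cite{GL} related them to P\'olya's problem of converting permanents into determinants.

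Second, one may use surgery exact triangles. Every closed oriented $3$-manifold is a surgery on a chainmail link \cite{MP,Agol}. Agol \cite{Agol} proved that these surgeries are L-spaces under a sign condition on the weights, and Nie \cite{Nie} proved that their fundamental groups are then not left-orderable. For these surgeries $h(Y)$ is again a determinant.

Third, when the underlying graph of the chainmail link is a tree, the surgeries are graph manifolds. For them the L-space conjecture is a theorem \cite{BC,HRRW}, L-spaces are recognized by an explicit recursion \cite{Ras}, and Hanselman \cite{Han} gave an algorithm for $\HF$.

There are also algorithms for $\HF$ of every closed $3$-manifold \cite{SW,LOT} and for the knot Floer homology of every knot in $S^3$ \cite{MOS}. None of them is known to run in polynomial time, and it is natural to ask whether this can be remedied. For Khovanov homology the answer is no under the usual assumptions, because its Euler characteristic, the Jones polynomial, is already $\#\mathsf{P}$-hard \cite{JVW}. That argument is not available in Heegaard Floer theory, where the Euler characteristics are determinants. Genus detection does not help for knots in $S^3$ either. Although the knot genus is $\mathsf{NP}$-hard when the ambient manifold is part of the input \cite{AHT}, the genus of a knot in $S^3$ has short certificates \cite{Lac}. We are not aware of an earlier hardness result for rational homology spheres or for knots in $S^3$.

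\subsection{Main results}

The chainmail link of a tree has an unknot for each vertex, and two of these unknots form a Hopf link when the vertices are adjacent. Integer surgery on it gives the boundary of the corresponding plumbing. We always write surgery coefficients in unary, so that a triangulation of the manifold can be found in polynomial time. Hardness refers to polynomial-time Turing reductions.

\begin{theorem}\label{main-1}
It is $\#\mathsf{P}$-hard to compute $\dim\HF(Y)$ for a rational homology sphere $Y$ given as an integer surgery on the chainmail link of a tree.
\end{theorem}

Thus the determinant formula for the surgeries of Agol and Nie has no efficient replacement once the sign condition is dropped, unless $\mathsf{P}=\mathsf{P}^{\#\mathsf{P}}$. This happens already for graph manifolds, where the case $h(Y)=|H_1(Y)|$ is completely understood.

\begin{theorem}\label{main-2}
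It is $\#\mathsf{P}$-hard to compute the knot Floer homology of a knot $K\subset S^3$ from a diagram. This remains true if the genus $g$ of $K$ is given and only $\dim\HFK(K,g)$ is required.
\end{theorem}

\begin{theorem}\label{main-3}
It is $\mathsf{NP}$-hard to compute the correction term $d(Y,\mathfrak{s})$, where $Y$ is given as a negative definite integer surgery on the chainmail link of a star, and $\mathfrak{s}$ is given by a characteristic vector.
\end{theorem}

Theorems~\ref{main-1} and~\ref{main-2} also limit what a topological description of these ranks can look like. If the value of either rank could always be certified by data checkable in polynomial time, then $\mathsf{P}^{\#\mathsf{P}}\subseteq\mathsf{NP}$, and the polynomial hierarchy would collapse to $\mathsf{NP}$ by Toda's theorem \cite{Toda}.

The proof of Theorem~\ref{main-1} starts from a standard consequence of the surgery formula: the rank for $+2$-surgery on a genus one knot is the sum of the ranks for $+1$-surgery and for the trivial surgery. Applying this to $n$ knots gives a single manifold whose rank is a sum over $2^n$ knots in $S^3$. Iterated cabling, together with Hom's formula \cite{Hom}, lets the invariant $\tau$ of these knots run through the subset sums of exponentially large integers. Comparing surgery coefficients then counts the subsets with a prescribed sum.

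The proof of Theorem~\ref{main-2} uses sutured Heegaard diagrams in which every region meets the boundary. Their Floer homology has the permanent as its rank, whether or not the diagram is strong. The closest earlier work is that of Juh\'asz, K\'alm\'an and Rasmussen \cite{JKR}, who identified the sutured Floer homology of special alternating Seifert surfaces with a planar counting problem. Here we realize an arbitrary bipartite graph in the complement of a Seifert surface. Both reductions start from Valiant's theorem \cite{Val} that counting perfect matchings of bipartite graphs is $\#\mathsf{P}$-hard. The proof of Theorem~\ref{main-3} encodes a coloring in the residues of one integer, a device familiar from hardness results for simultaneous Diophantine approximation \cite{Lag}.

We do not determine the complexity of recognizing L-spaces, and we prove no new case of the L-space conjecture. We also leave open the complexity of the total ranks of $\HF$ for integer homology spheres and of $\HFK$ for knots in $S^3$.

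The remaining sections are arranged as follows.

Section~\ref{sec:2} contains two formulas for the ranks of surgeries.

Section~\ref{sec:3} constructs the links to which they are applied, and Section~\ref{sec:4} proves Theorem~\ref{main-1}.

Section~\ref{sec:5} realizes permanents by sutured manifolds, and Section~\ref{sec:6} proves Theorem~\ref{main-2}.

Section~\ref{sec:7} proves Theorem~\ref{main-3}.

\section{Surgery on genus one knots}\label{sec:2}

Surgery coefficients on null-homologous knots are measured from the Seifert framing.

\begin{lemma}\label{lem:add}
Let $Z$ be a rational homology sphere, and let $J\subset Z$ be a knot bounding a Seifert surface of genus one. Then
\[h(Z_2(J))=h(Z_1(J))+h(Z).\]
\end{lemma}

\begin{proof}
We use the mapping cone formula \cite{OSint}, which holds in rational homology spheres by \cite[Theorem 6.1]{OSrat}, and we sum over all $\mathrm{Spin}^c$ structures on $Z$. For $n>0$, the group $\HF(Z_n(J))$ is the homology of the cone of a map
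\[\bigoplus_{s\in\Z}\widehat{A}_s\longrightarrow\bigoplus_{s\in\Z}\widehat{B}_s\]
with components $\hat v_s:\widehat{A}_s\to\widehat{B}_s$ and $\hat h_s:\widehat{A}_s\to\widehat{B}_{s+n}$. The complexes do not depend on $n$, and each $\widehat{B}_s$ has homology $\HF(Z)$. Since the genus is at most one, $\hat v_s$ is a quasi-isomorphism for $s\ge1$, and $\hat h_s$ is a quasi-isomorphism for $s\le-1$.

The usual truncation cancels $\widehat{A}_s$ against $\widehat{B}_s$ for $s\ge1$, and $\widehat{A}_s$ against $\widehat{B}_{s+n}$ for $s\le-n$. This removes every $\widehat{B}_s$, so
\[\HF(Z_n(J))\cong\bigoplus_{-n<s\le0}H_*(\widehat{A}_s)\cong H_*(\widehat{A}_0)\oplus\HF(Z)^{\oplus(n-1)}.\]
Now compare $n=1$ with $n=2$.
\end{proof}

\begin{theorem}\label{thm:sum}
Let $K\cup J_1\cup\dots\cup J_n$ be a link in $S^3$ such that each $J_k$ bounds a genus one Seifert surface disjoint from the other components. Let $t$ be a nonzero integer. Let $Y_t$ be obtained by $t$-surgery on $K$ and $2$-surgery on every $J_k$. For $x\in\{0,1\}^n$, let $Y_{t,x}$ be obtained by $t$-surgery on $K$ and $1$-surgery on those $J_k$ with $x_k=1$. Then
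\[h(Y_t)=\sum_{x\in\{0,1\}^n}h(Y_{t,x}).\]
\end{theorem}

\begin{proof}
All linking numbers vanish, so any surgery with coefficient $t$ on $K$ and coefficients in $\{1,2,\infty\}$ on the $J_k$ is a rational homology sphere. The Seifert surface of $J_k$ survives any surgery on the other components and defines the same framing afterwards. Hence Lemma~\ref{lem:add} can be applied to $J_1,\dots,J_n$ in turn.
\end{proof}

We use the concordance invariants $\tau\in\Z$ of \cite{OStau} and $\varepsilon\in\{-1,0,1\}$ of \cite{Hom}. The invariant $\tau$ is additive under connected sum and changes sign under mirroring.

\begin{lemma}\label{lem:sign}
Let $K\subset S^3$ be a knot with $\tau(K)$ even. Then
\[h(S^3_2(K))-h(S^3_1(K))=\begin{cases}1&\text{if }\tau(K)\le0,\\-1&\text{if }\tau(K)>0.\end{cases}\]
\end{lemma}

\begin{proof}
Put $m=2\tau(K)-\varepsilon(K)$. By the rank formula \cite[Proposition 9.6]{OSrat}, in the form given in \cite[Section 10]{BS}, there is an integer $r$ depending only on $K$ such that
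\[h(S^3_t(K))=|t-m|+r\]
for all nonzero integers $t$. If $\tau(K)\le0$, then $m\le1$. If $\tau(K)\ge2$, then $m\ge3$.
\end{proof}

\section{Cabled Whitehead links}\label{sec:3}

Let $T$ be the right-handed trefoil. Let $U\cup J$ be the Whitehead link, with the chirality for which $+1$-surgery on the unknot $J$ turns $U$ into $T$. The two components have linking number zero, so this surgery preserves the Seifert framing of $U$. The knot $J$ bounds a disk meeting $U$ twice with opposite signs. Tubing this disk along $U$ gives a genus one Seifert surface for $J$ in the exterior of $U$.

For a finite sequence $\mathbf{p}=(p_1,\dots,p_l)$ of integers greater than $1$, put
\[w(\mathbf{p})=p_1p_2\cdots p_l,\qquad \|\mathbf{p}\|=p_1+p_2+\dots+p_l.\]
Let $C_{\mathbf{p}}(K)$ be the knot obtained from $K$ by taking the $(p_1,1)$-cable, then the $(p_2,1)$-cable of the result, and so on. Here the first entry is the longitudinal winding number. If $K$ is the unknot, so is $C_{\mathbf{p}}(K)$. By \cite[Theorems 1 and 2]{Hom}, if $\varepsilon(K)=1$, then the $(p,1)$-cable of $K$ has $\varepsilon=1$ and $\tau=p\,\tau(K)$. Since $\tau(T)=\varepsilon(T)=1$, we obtain
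\begin{equation}\label{eq:cable}
\tau(C_{\mathbf{p}}(T))=w(\mathbf{p}).
\end{equation}

\begin{definition}\label{def:link}
Fix sequences $\mathbf{p}_1,\dots,\mathbf{p}_n,\mathbf{q}_1,\dots,\mathbf{q}_m$ and a number $i\in\{0,1\}$. The link $K^i\cup J_1\cup\dots\cup J_n$ is the connected sum, taken along the cabled components, of the following:
\begin{enumerate}[label=(\alph*)]
\item the links $C_{\mathbf{p}_k}(U_k)\cup J_k$ for $1\le k\le n$, where $U_k\cup J_k$ is a copy of the Whitehead link and the cable lies in a thin neighborhood of $U_k$;
\item the mirror images of the knots $C_{\mathbf{q}_j}(T)$ for $1\le j\le m$;
\item one copy of $C_{(2)}(T)$ if $i=1$.
\end{enumerate}
For $t\in\{1,2\}$, let $Y^i_t$ be obtained by $t$-surgery on $K^i$ and $2$-surgery on every $J_k$.
\end{definition}

\begin{lemma}\label{lem:count}
For $x\in\{0,1\}^n$, put
\[\sigma(x)=\sum_{k=1}^n x_k\,w(\mathbf{p}_k)-\sum_{j=1}^m w(\mathbf{q}_j).\]
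If all $w(\mathbf{p}_k)$ and $w(\mathbf{q}_j)$ are even, then
\[h(Y^0_2)-h(Y^0_1)-h(Y^1_2)+h(Y^1_1)=2\,\#\{x:\sigma(x)=0\}.\]
\end{lemma}

\begin{proof}
The genus one surface of $J_k$ misses the neighborhood of $U_k$ in which the cabling and the connected sum take place. Thus Theorem~\ref{thm:sum} applies.

The $J_k$ form an unlink, so $1$-surgery on those with $x_k=1$ gives $S^3$ again. Let $K^i_x$ be the image of $K^i$. The Seifert framings of $K^i$ and of the $U_k$ are preserved. Hence the $k$-th summand of type (a) becomes $C_{\mathbf{p}_k}(T)$ if $x_k=1$, and is the unknot if $x_k=0$. By Theorem~\ref{thm:sum} and \eqref{eq:cable},
\[h(Y^i_t)=\sum_x h(S^3_t(K^i_x)),\qquad \tau(K^i_x)=\sigma(x)+2i.\]
By Lemma~\ref{lem:sign}, the contribution of $x$ to $h(Y^i_2)-h(Y^i_1)$ is $1$ if $\sigma(x)+2i\le0$, and is $-1$ otherwise. Since $\sigma(x)$ is even, the contributions for $i=0$ and $i=1$ agree unless $\sigma(x)=0$. In that case they are $1$ and $-1$, respectively.
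\end{proof}

The knot $K^i$ may have exponentially large crossing number. Nevertheless, the surgered manifolds have small descriptions.

\begin{lemma}\label{lem:tree}
Each $Y^i_t$ is a rational homology sphere obtained by integer surgery on the chainmail link of a tree. Such a description, with unary coefficients, can be computed in time polynomial in $N=\sum_k\|\mathbf{p}_k\|+\sum_j\|\mathbf{q}_j\|$.
\end{lemma}

\begin{proof}
We have $|H_1(Y^i_t)|=2^nt$. By construction, $Y^i_t$ is a union of $O(N)$ pieces of the following kinds, glued along tori in the pattern of a tree:
\begin{enumerate}[label=(\alph*)]
\item the surgery solid torus of $K^i$;
\item the composing space of the connected sum, which is the product of a planar surface and a circle;
\item $(p,\pm1)$-cable spaces with $p\le N$;
\item trefoil exteriors;
\item copies of the exterior of $U$ after $2$-surgery on $J$.
\end{enumerate}
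The manifold in (e) is Seifert fibered over the disk with two exceptional fibers, of orders $2$ and $4$; see the list of exceptional fillings of the Whitehead link in \cite{MaPe}. Thus every piece is Seifert fibered over a planar surface.

The pieces in (d) and (e), with their meridians and longitudes, do not depend on the input. In (b) the fiber is the meridian. In (c) the fiber is $p\lambda\pm\mu$ on the companion torus and $\lambda\pm p\mu$ on the other torus. Apart from the filling in (a), whose slope is $1$ or $2$, every gluing matches meridians and longitudes.

After removing neighborhoods of the exceptional fibers, we therefore have trivial circle bundles over planar surfaces, glued by explicit matrices whose entries are bounded by a polynomial in $N$. The Euclidean algorithm replaces each gluing matrix by a linear chain in a plumbing graph, with length and weights bounded by a polynomial in $N$; see \cite{Neu}. The result is a plumbing of spheres along a tree, and its boundary is the required chainmail surgery.
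\end{proof}

\section{Proof of Theorem~\ref{main-1}}\label{sec:4}

Let $\Gamma=(V,E)$ be a bipartite graph with $E\ne\emptyset$. We count its perfect matchings using four values of $h$.

Assign to the vertices $v\in V$ the first $|V|$ primes $p_v$ that exceed $|E|$. These primes are bounded by a polynomial in the size of $\Gamma$. Put $a_v=\prod_{z\ne v}p_z$. For each edge $e=uv$ and each vertex $v$, define
\[\mathbf{p}_e=\bigl(2,\ p_u+p_v,\ (p_z)_{z\ne u,v}\bigr),\qquad \mathbf{q}_v=\bigl(2,\ (p_z)_{z\ne v}\bigr).\]
Then $\|\mathbf{p}_e\|$ and $\|\mathbf{q}_v\|$ are polynomially bounded, and
\[w(\mathbf{p}_e)=2(a_u+a_v),\qquad w(\mathbf{q}_v)=2a_v.\]

Regard $x\in\{0,1\}^E$ as a set of edges, and let $\deg_x(v)$ be the number of its edges at $v$. The function in Lemma~\ref{lem:count} is
\[\sigma(x)=2\sum_{v\in V}(\deg_x(v)-1)\,a_v.\]
It vanishes if $x$ is a perfect matching. Conversely, suppose that $\sigma(x)=0$. The prime $p_v$ divides $a_u$ for $u\ne v$ and does not divide $a_v$. Hence $p_v$ divides $\deg_x(v)-1$. Since $|\deg_x(v)-1|\le|E|<p_v$, we have $\deg_x(v)=1$ for every $v$, so $x$ is a perfect matching.

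By Lemma~\ref{lem:count}, the number of perfect matchings of $\Gamma$ is
\[\tfrac12\left(h(Y^0_2)-h(Y^0_1)-h(Y^1_2)+h(Y^1_1)\right).\]
By Lemma~\ref{lem:tree}, the four manifolds can be presented in the required form in polynomial time. Theorem~\ref{main-1} now follows from \cite{Val}.\qed

\section{Permanents and sutured manifolds}\label{sec:5}

We refer to \cite{Juh06} for sutured Floer homology. Let $B$ be an $n\times n$ matrix with entries in $\{0,1\}$ and with zeros on the diagonal.

\begin{definition}\label{def:system}
Let $R$ be a compact connected oriented surface with nonempty boundary. A \emph{$B$-system} on $R$ consists of simple closed curves $c_1,\dots,c_n$ in its interior, each divided into two arcs $c_i=o_i\cup u_i$, such that
\begin{enumerate}[label=(\alph*)]
\item the arcs $o_i$ are pairwise disjoint, and so are the arcs $u_i$;
\item for $i\ne j$, the arcs $u_i$ and $o_j$ meet transversely in exactly $B_{ij}$ points, all in their interiors;
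\item every component of $R\setminus\bigcup_i c_i$ meets $\partial R$.
\end{enumerate}
The \emph{associated link} $J=J_1\cup\dots\cup J_n$ in $R\times(0,1)$ has diagram $\bigcup_i c_i$, with the arcs $o_i$ passing over the arcs $u_i$. It carries the framing induced by $R$.
\end{definition}

\begin{theorem}\label{thm:per}
Let $X$ be the sutured manifold obtained from the product sutured manifold $R\times[0,1]$ by $+1$-surgery on every component of the associated link of a $B$-system. Then
\[\dim SFH(X)=\per(I+B).\]
\end{theorem}

\begin{proof}
Stabilize the surface $R\times\{1/2\}$ by adding, for each $i$, a tube that arches over $o_i$ and has its feet at the endpoints of $o_i$. Call the resulting surface $\Sigma$. Consider three families of curves on $\Sigma$:
\begin{enumerate}[label=(\alph*)]
\item $\alpha_i$ is a meridian of the $i$-th tube;
\item $\beta_i$ runs along $o_i$ and returns along the underside of the $i$-th tube;
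\item $\gamma_i$ runs along $u_i$ and returns along the top of the $i$-th tube.
\end{enumerate}
Then $(\Sigma,\boldsymbol{\alpha},\boldsymbol{\beta})$ is a sutured Heegaard diagram of $R\times[0,1]$. The curves $\gamma_i$ are pairwise disjoint, and with the framing induced by $\Sigma$ they form the framed link $J$. The intersections are
\[|\alpha_i\cap\beta_j|=\delta_{ij},\qquad|\alpha_i\cap\gamma_j|=\delta_{ij},\qquad|\gamma_i\cap\beta_j|=B_{ij}.\]

The surgery changes the $\alpha$-curves by Dehn twists along the $\gamma_i$. So $X$ has a diagram $(\Sigma,\boldsymbol{\alpha}',\boldsymbol{\beta})$, where $\alpha'_i$ is obtained by smoothing the unique crossing of $\alpha_i\cup\gamma_i$. We have $|\alpha'_i\cap\beta_j|=\delta_{ij}+B_{ij}$, and hence this diagram has $\per(I+B)$ generators.

The curves $\alpha_i,\beta_i,\gamma_i$ cut the $i$-th tube into four squares. Each square is joined, across half of a foot of the tube, to a component of $R\setminus\bigcup_j c_j$. By Definition~\ref{def:system}(c), every component of $\Sigma\setminus(\boldsymbol{\alpha}\cup\boldsymbol{\beta}\cup\boldsymbol{\gamma})$ therefore meets $\partial\Sigma$. Smoothing a crossing only merges regions, so every component of $\Sigma\setminus(\boldsymbol{\alpha}'\cup\boldsymbol{\beta})$ meets $\partial\Sigma$ as well. Thus the diagram has no nonzero domain. It is admissible, and its differential vanishes.
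\end{proof}

Next we place this construction in $S^3$. We work with piecewise linear objects, and say that one is \emph{small} if it can be constructed in time polynomial in $n$.

\begin{lemma}\label{lem:embed}
There is a small oriented surface $R\subset S^3$ with a $B$-system such that
\begin{enumerate}[label=(\alph*)]
\item $\partial R$ is a knot, and the Seifert matrix of $R$ has nonzero determinant;
\item the associated link, placed in a thin collar $R\times[0,1]\subset S^3$, is a zero-framed unlink bounding small disjoint disks.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\mathbb{R}^3$, consider the strips
\[H_i=[0,n+1]\times[i,i+\tfrac12]\times\{0\},\qquad W_j=[j,j+\tfrac12]\times[0,n+1]\times\{1\},\]
with upward normals. For each $i$, join an end of $H_i$ to an end of $W_i$ by a band compatible with the normals. Choose these bands to be disjoint and to run outside the box $[0,n+1]^2\times[0,1]$. We obtain disjoint disks $\Delta_1,\dots,\Delta_n$. Let $A_i$ be a thin annulus with core $c_i=\partial\Delta_i$ that is tangent to $\Delta_i$. It gives $c_i$ the zero framing.

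Whenever $B_{ij}=1$, push $A_j$ straight down near $(j,i,1)$ until a square of it coincides with a square of $A_i$ centered at $(j,i,0)$. The union of the annuli is now an oriented surface $R_0$, which is a regular neighborhood of $\bigcup_i c_i$. Divide $c_i$ at the middle of its band, let $o_i$ be the part on the side of $W_i$, and let $u_i$ be the part on the side of $H_i$. Conditions (a), (b) and (c) of Definition~\ref{def:system} hold. Lifting the arcs $o_i$ undoes the pushes, so statement (b) of the lemma holds too. These properties persist when we enlarge $R_0$ by disks and bands as follows.

First add bands between distinct boundary components to obtain a small connected oriented surface $R_1$ with connected boundary. Let $b$ be its first Betti number, and view it as a disk with $b$ bands. Take a standard surface $R_2$ of the same topological type in a distant ball, and join it to $R_1$ by one band. The resulting surface has connected boundary.

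For an integer $N\ge0$ and each $k=1,\dots,b$, pull a finger from the $k$-th band of $R_2$ to the $k$-th band of $R_1$ and wind it $N$ times around that band. Adjust the twisting so that the framing of the moved band is unchanged. The Seifert matrix becomes
\[\begin{pmatrix}S_1&NI\\NI&S_2\end{pmatrix},\]
where $S_1$ and $S_2$ do not depend on $N$. Its determinant is a polynomial in $N$ of degree $2b$ with leading coefficient $\pm1$. So it is nonzero for some $N\le2b$, which we find by computing determinants. Let $R$ be the corresponding surface.
\end{proof}

\section{Proof of Theorem~\ref{main-2}}\label{sec:6}

Let a square matrix with entries in $\{0,1\}$ be given. In polynomial time we either find that its permanent is zero or find a perfect matching. In the second case, permuting the columns brings the matrix to the form $I+B$, with $B$ as in Section~\ref{sec:5}. We compute $\per(I+B)$ from the knot Floer homology of two knots.

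Take $R$ and its associated link $J$ from Lemma~\ref{lem:embed}, and identify $R$ with $R\times\{0\}$. Let $g$ be the genus of $R$, and put $K_0=\partial R$. Since $J$ is a zero-framed unlink, $+1$-surgery on $J$ gives $S^3$ again. Let $K_1$ be the image of $K_0$. It is obtained from $K_0$ by a full twist along each of $n$ small disjoint disks. The knot $K_0$ meets these disks in polynomially many points, so diagrams of both knots can be computed in polynomial time.

For a Seifert surface $F$ of a knot $K\subset S^3$, let $S^3(F)$ be the complementary sutured manifold. By \cite[Theorem 1.5]{Juh08},
\begin{equation}\label{eq:top}
SFH(S^3(F))\cong\HFK(K,g(F)).
\end{equation}
Let $X_0$ be the complementary sutured manifold of $R$ before the surgery. By Lemma~\ref{lem:embed}(a), the coefficient of $t^g$ in the symmetrized Alexander polynomial of $K_0$ is nonzero. Therefore
\[SFH(X_0)\cong\HFK(K_0,g)\ne0.\]

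The surface $R\times\{0\}$ is disjoint from $J$, so it is also a Seifert surface for $K_1$. Let $X_1$ be its complementary sutured manifold after the surgery. Then $R\times\{1\}$ is a horizontal surface in $X_1$, and it decomposes $X_1$ into $X_0$ and the manifold $X$ of Theorem~\ref{thm:per}.

Both pieces are submanifolds of $S^3$ with connected boundary, so they are irreducible. Both have nonzero sutured Floer homology, so they are taut by \cite[Proposition 9.18]{Juh06}. The horizontal decomposition theorem (\cite[Theorem 4.1]{Ni}, \cite[Proposition 8.6]{Juh08}) gives
\[SFH(X_1)\cong SFH(X)\otimes SFH(X_0).\]
By \eqref{eq:top} and Theorem~\ref{thm:per}, we conclude that
\[\dim\HFK(K_1,g)=\per(I+B)\cdot\dim\HFK(K_0,g).\]
Both dimensions are nonzero, so both knots have genus $g$. Their quotient is the given permanent, and Theorem~\ref{main-2} follows from \cite{Val}.\qed

\section{Proof of Theorem~\ref{main-3}}\label{sec:7}

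Consider a star with central weight $-b$ and leaves of weights $-\alpha_l\le-2$. Its intersection form is $-Q$, where
\[Q(j,x)=bj^2+\sum_l\left(\alpha_lx_l^2-2jx_l\right).\]
The form $Q$ is positive definite exactly when $\epsilon=b-\sum_l1/\alpha_l$ is positive, which we assume. Choose an integer $c_l$ for each leaf, and call $(\alpha_l,c_l)$ the \emph{type} of the leaf. The linear form
\[\kappa(j,x)=bj+\sum_l(\alpha_l+2c_l)x_l\]
is characteristic, and it determines a $\mathrm{Spin}^c$ structure $\mathfrak{s}$ on the boundary $Y$ of the plumbing.

Only the center can be a bad vertex. Let $\rho$ be the number of vertices. By \cite[Corollary 1.5]{OSplumb}, the correction term $d(Y,\mathfrak{s})$ is the maximum of $(k^2+\rho)/4$ over the characteristic vectors $k$ that restrict to $\mathfrak{s}$. Equivalently,
\begin{equation}\label{eq:d}
d(Y,\mathfrak{s})=\frac{\kappa^2+\rho}{4}-\min_{j\in\Z}F(j),\qquad F(j)=\min_x\bigl(Q(j,x)+\kappa(j,x)\bigr),
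\end{equation}
where $x$ ranges over integer vectors.

For an integer $u$ with residue $r\in\{0,\dots,\alpha-1\}$ modulo $\alpha$, put $\psi_\alpha(u)=r(r-\alpha)/\alpha$. The function $\alpha y(y+1)-2uy$ of an integer $y$ attains its minimum at $y=\lfloor u/\alpha\rfloor$, with value $u-u^2/\alpha+\psi_\alpha(u)$. Applying this to each leaf with $u=j-c_l$ gives
\begin{equation}\label{eq:F}
F(j)=\epsilon(j-j_0)^2+C_0+\sum_l\psi_{\alpha_l}(j-c_l),
\end{equation}
where the rational numbers $j_0$ and $C_0$ are computable in polynomial time.

\begin{lemma}\label{lem:periodic}
Let $\varphi:\Z\to\{0,1\}$ have period $\alpha\ge2$. There are integers $0\le m_c\le4$, for $0\le c<\alpha$, with sum $2\alpha$, such that $\sum_cm_c\psi_\alpha(j-c)-2\varphi(j)$ does not depend on $j$.
\end{lemma}

\begin{proof}
Write $Df(j)=f(j+1)-2f(j)+f(j-1)$, and take $m_c=2-D\varphi(c)$. These numbers lie between $0$ and $4$, and their sum is $2\alpha$. We have $D\psi_\alpha(u)=2/\alpha-2$ if $\alpha$ divides $u$, and $D\psi_\alpha(u)=2/\alpha$ otherwise. Hence $D$ takes $\sum_cm_c\psi_\alpha(j-c)$ to $4-2(2-D\varphi(j))=2D\varphi(j)$. A periodic function annihilated by $D$ is constant.
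\end{proof}

We reduce from the $\mathsf{NP}$-complete problem of deciding whether a simple graph $\Gamma=(V,E)$ has a proper $3$-coloring \cite{GJS}. Assign the first $|V|$ odd primes $p_v$ to the vertices, and let $A$ be their product. An integer $j$ defines a coloring: the color of $v$ is the least nonnegative residue of $j$ modulo $p_v$, reduced modulo $3$. By the Chinese remainder theorem, every coloring occurs among any $A$ consecutive integers. For an edge $e=uv$, let $\varphi_e(j)$ be $1$ if $u$ and $v$ have the same color, and $0$ otherwise. This function has period $\alpha_e=p_up_v$.

Let $q_1,\dots,q_k$ be the shortest initial list of primes whose product $A'$ is at least $A^2$. By the Chinese remainder theorem, there are integers $0\le n_i<q_i$ such that $1/A'+\sum_in_i/q_i$ is an integer. Put $M=\sum_in_iq_i$. We take the following leaves:
\begin{enumerate}[label=(\alph*)]
\item $n_i$ leaves of type $(q_i,0)$ for each $i$;
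\item $(M+1)m_c$ leaves of type $(\alpha_e,c)$ for each edge $e$ and each $0\le c<\alpha_e$, where the $m_c$ are given by Lemma~\ref{lem:periodic} for $\varphi_e$.
\end{enumerate}
The leaves belonging to an edge contribute the integer $2(M+1)$ to $\sum_l1/\alpha_l$. Hence $b=1/A'+\sum_l1/\alpha_l$ is an integer, and for this choice $\epsilon=1/A'$. The number of leaves and all the weights are bounded by a polynomial in the size of $\Gamma$.

By \eqref{eq:F} and Lemma~\ref{lem:periodic},
\[F(j)=\frac{(j-j_0)^2}{A'}+C+2(M+1)\sum_{e\in E}\varphi_e(j)+\eta(j),\]
where $C$ is computable in polynomial time, and the contribution $\eta$ of the leaves in (a) satisfies $-M\le\eta\le0$.

If $\Gamma$ has a proper $3$-coloring, then one is defined by an integer $j$ with $|j-j_0|\le A$, and $F(j)\le C+1$. Otherwise $\sum_e\varphi_e(j)\ge1$ for every $j$, and $F(j)\ge C+M+2$. By \eqref{eq:d}, the value of $d(Y,\mathfrak{s})$ distinguishes the two cases. This proves Theorem~\ref{main-3}.\qed

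\end{document}
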